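\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amscd,amsmath,amsthm}
\usepackage[mathcal]{euscript}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\Hi{{\mathcal H}}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Twisted K-theory, sphere bundles and completion]
{Twisted K-theory of groupoids, sphere bundles and completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Cantarero's theorems that twisted equivariant $K$-theory
for a Bredon-compatible finite Lie groupoid is a periodic cohomology theory and
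satisfies a completion theorem. The main step shows that the completion theorem
descends from a sphere bundle to its base. No earlier completion theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Cantarero \cite{C2} constructed twisted equivariant $K$-theory for actions of a
Lie groupoid $\G$, extending his untwisted theory \cite{C1} and the twisted theory
of Atiyah and Segal for compact Lie groups \cite{AS2}. A twisting on a $\G$-space
$X$ is a $\G$-stable projective bundle $P$, and the groups ${}^PK_\G^*(X)$ are
formed from sections of the associated bundle of Fredholm operators. We give new
proofs of the following two results \cite[Theorems 1.4 and 1.5]{C2}.

\begin{thm}\label{A}
Let $\G$ be a finite Lie groupoid which is Bredon-compatible. For $X$ a finite
$\G$-CW-complex and $P$ a $\G$-stable projective bundle on it, the assignment
$(X,P)\mapsto{}^PK_\G^*(X)$ is a $\Z/2$-graded cohomology theory and a module over
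$K_\G^*$.
\end{thm}

Write $E^k\G$ for the $k$-fold Milnor join of the $\G$-space $G_1$ of arrows, taken
fibrewise over $G_0$, and $E\G$ for the union of these joins. The augmentation
ideal $I_\G$ is the kernel of the forgetful map $K_\G^*(G_0)\to K^*(G_0)$. The larger
ideal of classes that vanish at each object gives the same completion, by Lemma
\ref{compare}.

\begin{thm}\label{B}
For $\G$, $X$ and $P$ as above, projection and restriction induce isomorphisms of
$K_\G^*(G_0)$-modules
\[
{}^PK_\G^*(X)^\wedge_{I_\G}\;\cong\;{}^{P\times_\pi E\G}K_\G^*(X\times_\pi E\G)
\;\cong\;\varprojlim_k\,{}^{P\times_\pi E^k\G}K_\G^*(X\times_\pi E^k\G).
\]
\end{thm}

The proof in \cite{C2} compares two spectral sequences and applies Lahtinen's
completion theorem \cite{La} on each cell. Lahtinen follows Adams, Haeberly,
Jackowski and May \cite{AHJM}, using induction over closed subgroups and Segal's
comparison of the adic topologies for a group and a subgroup. The original
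argument of Atiyah and Segal \cite{AS1} passes from the circle to tori, and then to
unitary groups by holomorphic induction. Later treatments include \cite{BV}, for
proper actions of discrete groups, and \cite{AK}, in equivariant $KK$-theory for
compact groups and certain proper groupoids.

We first replace the whole groupoid by an action of $U(N)$, which gives Theorem
\ref{A}. The completion theorem for a $U(N)$-space $Z$ then takes three steps.
\begin{enumerate}
\item It holds for $Z\times U(N)$, by a linear homotopy.
\item It descends from a sphere bundle to its base when the Euler class comes from
the augmentation ideal, by a chase in the Gysin sequence.
\item The projection $Z\times U(N)\to Z$ is a composite of $N$ such sphere bundles.
\end{enumerate}
These steps use the Thom isomorphism, Segal's finiteness theorem for representation
rings and the Artin--Rees lemma, all of which are also used in \cite{La}. They need
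no tori, no induction over subgroups, no equivariant spectra and no spectral
sequences. The comparison of adic topologies is a consequence. From \cite{C1} and
\cite{C2} we take only definitions.

Pro-modules and Milnor joins are used here as in \cite{AS1}. The closest relative of
step (3) is in Schwede's work on equivariant bordism \cite{Sc}. Our Euler classes are
the $K$-theoretic counterparts of his Chern classes, and he too uses the exact
sequences relating $U(k)$ and $U(k-1)$. His general completion theorem, which follows
Greenlees--May and La Vecchia, is proved with geometric fixed points of module
spectra. Our contribution is the descent argument of step (2), a form of Nakayama's
lemma, for which we know no earlier use in this setting.

Two definitions in \cite{C2} need comment. First, the sections there are required to
be extendable. As printed, this condition makes sense only where $P$ is pulled back
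from $G_0$, so we impose it in the charts of $P$. Section 3 shows that it then always
holds, and that imposing it globally would make Theorem \ref{B} false for the circle
group. Second, the applications to proper actions use more general cells than the
definition of a $\G$-CW-complex allows. Section 5 proves both theorems for those
cells as well.

\section{Finite groupoids}

Manifolds are Hausdorff and second countable. The anchor map of a $\G$-space is
denoted by $\pi$, and equivariant maps commute with anchors. Weak equivalence of
topological groupoids is Morita equivalence: two groupoids are weakly equivalent if
they have commuting actions on a space which is a principal bundle, with local
sections, for each groupoid over the objects of the other. We call such a space a
bibundle.

\begin{defn}[\cite{C1}]\label{cells}
A $\G$-cell is a product $U\times D^n$, with $\G$ acting on the first factor, where
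$\G\rtimes U$ is weakly equivalent to $H\rtimes L$ for a compact Lie group $H$ and a
finite $H$-CW-complex $L$. Finite $\G$-CW-complexes are built by attaching finitely
many cells along $\G$-maps, and $\G$ is finite if $G_0$ is such a complex. A
$\G$-vector bundle is extendable if it is a summand of one pulled back from $G_0$,
and $K_\G^*$ is the $K$-theory of these bundles. The groupoid is Bredon-compatible if
every $\G$-vector bundle on a cell is extendable.
\end{defn}

The published version of \cite{C1} adds compactness conditions, which we do not need.

\begin{prop}\label{quotient}
A finite Lie groupoid is weakly equivalent to $\Gamma\rtimes M$, where $\Gamma=U(N)$
for some $N$ and $M$ is a finite $\Gamma$-CW-complex.
\end{prop}

\begin{proof}
The characteristic map $U\times D^n\to G_0$ of a nonempty cell commutes with anchors,
so it is constant along $D^n$. It is injective on the interior of the cell, so $n=0$.
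Hence $\G$ is weakly equivalent to a finite disjoint union of groupoids
$H_i\rtimes L_i$. Embed all the $H_i$ in one unitary group $\Gamma$ and take
$M=\coprod_i\Gamma\times_{H_i}L_i$.
\end{proof}

Fix a bibundle $G_0\leftarrow F\to M$. The functor
\[ X\longmapsto\widetilde X=(X\times_\pi F)/\G \]
is an equivalence from $\G$-spaces to $\Gamma$-spaces over $M$, with inverse
$Z\mapsto(Z\times_MF)/\Gamma$. It sends $G_0$ to $M$ and $G_1$ to $F$. Being an
equivalence, it preserves colimits and fibre products and is bijective on equivariant
sections. Over an open set $O\subset M$ on which $F$ has a section, it is pullback
along $O\to F\to G_0$. It therefore also preserves homotopies, fibrewise joins, and
vector, Hilbert and projective bundles, together with their tensor products and
associated bundles.

By a finite $\Gamma$-complex we mean a space built by attaching finitely many cells
$\Gamma/H\times D^n$, in any order of dimension.

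\begin{lemma}\label{finite}
If $X$ is a finite $\G$-CW-complex, then $\widetilde X$ is a finite $\Gamma$-complex
and $K_\G^*(X)=K_\Gamma^*(\widetilde X)$.
\end{lemma}

\begin{proof}
Let $C$ be a cell of $X$. There is a bibundle $B$ between $\Gamma\rtimes\widetilde C$
and $H\rtimes(L\times D^n)$. Thus $B$ is an $H$-equivariant principal $U(N)$-bundle on
$L\times D^n$, and $\widetilde C=B/H$. Now $L\times D^n$ is obtained from
$L\times S^{n-1}$ by attaching finitely many cells $H/H'\times D^r$. By homotopy
invariance of equivariant vector bundles \cite[Proposition 1.3]{S2}, the pullback of
$B$ to such a cell is $B_0\times D^r$, where $B_0$ is a single $(H\times\Gamma)$-orbit.
Its quotient by $H$ is a $\Gamma$-cell. So $\widetilde C$ is obtained from its boundary
by attaching finitely many $\Gamma$-cells, which proves the first claim.

Every $\Gamma$-vector bundle on a compact space is a summand of one pulled back from a
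point \cite[Proposition 2.4]{S2}. So all $\G$-vector bundles on $X$ and on
$X\times S^n$ are extendable, which proves the second.
\end{proof}

\section{Twisted equivariant $K$-theory}

Let $\Hi=L^2(\Gamma)\otimes\ell^2$. The Hilbert bundle $M\times\Hi$ is locally
universal, that is, locally every equivariant Hilbert bundle embeds in it, and this
property determines it up to isomorphism \cite[\S A.4]{FHT}. The corresponding bundle
on $G_0$ is denoted by $U(\G)$.

\begin{defn}[\cite{C2}]
A $\G$-projective bundle $P\to X$ is a $\G$-map admitting equivariant charts
$P|_O\cong O\times_\pi\P(E)$, where the $O$ are invariant open sets covering $X$ and
each $E$ is a $\G$-Hilbert bundle on $G_0$ with nonzero fibres. It is $\G$-stable if
$P\cong P\otimes\pi^*\P(U(\G))$.
\end{defn}

If $P$ is stable, then $\widetilde P$ has charts of the form $O\times\P(\Hi)$, and in
particular it is a stable $\Gamma$-projective bundle in the sense of \cite[\S6]{AS2}.
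Indeed, a partition of unity gives a nowhere zero section $\xi$ of
$\widetilde E\otimes\ell^2$, and then $x\mapsto(\gamma\mapsto\gamma\xi(\gamma^{-1}x))$
is a nowhere zero equivariant section of $\widetilde E\otimes\Hi$. So
$\widetilde E\otimes\Hi\cong\widetilde E\otimes\Hi\otimes\Hi$ contains $M\times\Hi$. It
is thus locally universal, and isomorphic to $M\times\Hi$.

For the bundle $\Fred'(P)$ we use the standard model of \cite{AS2,EM}; the paper
\cite{C2} refers to \cite{EM} for the topology. Its points are operators that are
unitary modulo compact operators. A family $s$ is continuous if $s$ and $s^*$ are
strongly continuous and $1-s^*s$ and $1-ss^*$ are norm continuous.

\begin{defn}
An equivariant section $s$ of $\Fred'(P)$ is extendable if $X$ is covered by charts
$P|_O\cong O\times_\pi\P(E)$ in each of which $ts=v\pi$, for equivariant sections $t$
of $\Fred'(P)|_O$ and $v$ of $\Fred'(E)\to G_0$. The group ${}^PK_\G^{-n}(X)$ consists
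of the extendable sections over $X\times D^n$ equal to $1$ on $X\times S^{n-1}$, modulo
homotopy through such sections.
\end{defn}

\begin{lemma}\label{ext}
If $P$ is a stable projective bundle on any $\G$-space, every equivariant section $s$
of $\Fred'(P)$ is extendable.
\end{lemma}

\begin{proof}
Pass to $\Gamma$ and work in a chart $O\times\P(\Hi)$ around a point $x$. Put
$\kappa=1-s^*s$. By the Peter--Weyl theorem there is an invariant projection $p$ of
finite rank with $\|(1-p)\kappa\|<1/3$ at $x$, and hence on an invariant neighbourhood
of $x$. There $u=1-(1-p)\kappa$ is invertible and $(1-p)s^*s=(1-p)u$. Let $q$ be the
orthogonal projection onto $u^{-1}(\im p)$ and let $t=(1-q)u^{-1}(1-p)s^*$. Then $t$ is
an equivariant section of $\Fred'$ and
\[ ts=(1-q)(1-u^{-1}pu)=1-q. \]
Since $\|u^{\pm1}-1\|<1/2$, we have $\|p-q\|<1$. So the unitary part $w$ of
$qp+(1-q)(1-p)$ is defined, equivariant and norm continuous, and $q=wpw^*$. After we
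change the chart by $w$, the product $ts$ is the constant $1-p$.
\end{proof}

\begin{remark}
One cannot ask for a single equation $ts=v\pi$ on $X\times_\pi E\G$, even when $P$ is
trivial. Take $\G=S^1$ and $X$ a point. The equation makes $s$ injective on
$(\ker v)^\perp$, so the index of $s$ is a difference of two bundles of finite rank on
$\C P^\infty$. Its Chern character is then determined by finitely many integers. Hence
only countably many elements of $\varprojlim K(\C P^k)=\Z[[x]]$ occur as indices,
whereas the completion of $R(S^1)$ is this whole ring.
\end{remark}

We will use the following foundational facts. In them $Y$ is a paracompact, locally
contractible $\Gamma$-space, $Q$ is a stable $\Gamma$-projective bundle on $Y$, and
${}^QK_\Gamma^*(Y)$ is defined using all equivariant sections. See \cite[\S6]{AS2}, and
\cite[\S3.1]{FHT} for (K1) and (K2) and \cite[\S3.6]{FHT} for (K3).
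\begin{itemize}
\item[(K1)] The groups ${}^QK_\Gamma^*(Y)$ form an additive, $2$-periodic cohomology
theory, which is a module over $K_\Gamma^*$. It equals $K_\Gamma^*$ for the trivial
twisting.
\item[(K2)] On an orbit $\Gamma/H$, the bundle $Q$ determines a central extension
$\widehat H$ of $H$ by $S^1$. The group ${}^QK_\Gamma^*(\Gamma/H)$ is the part of
$R(\widehat H)$ on which $S^1$ acts with weight one, placed in even degree.
\item[(K3)] For a complex $\Gamma$-vector bundle $V$ on $Y$, multiplication by the Thom
class is an isomorphism ${}^QK_\Gamma^*(Y)\to{}^QK_\Gamma^*(D(V),S(V))$. The Thom class
restricts on the zero section to the Euler class $\sum_i(-1)^i[\Lambda^iV]$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{ext} and the equivalence of Section 2 give a natural identification
\begin{equation}\label{ident}
{}^PK_\G^*(X)={}^{\widetilde P}K_\Gamma^*(\widetilde X)
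\end{equation}
for every $\G$-space $X$. It respects products and Bott maps, since these are defined
fibrewise. The functor $X\mapsto\widetilde X$ preserves homotopies, cofibrations,
pushouts and disjoint unions. By Lemma \ref{finite} it preserves finite complexes and
their untwisted $K$-theory. So homotopy invariance, the exact sequences, periodicity
and the module structure are those of (K1).
\end{proof}

\section{The completion theorem}

Let $R=R(\Gamma)$, with augmentation ideal $I$. Let $E^k$ be the $k$-fold join of
$\Gamma$ and $E\Gamma=\varinjlim E^k$. Fix a finite $\Gamma$-complex $Z$ with a stable
projective bundle $Q$. For a $\Gamma$-space $Y$ over $Z$, write $h(Y)$ for the sum of
the even and odd equivariant $K$-groups of $Y$, twisted by the pullback of $Q$.

The space $E^k$ is covered by $k$ invariant open sets which map equivariantly to
$\Gamma$. The ideal $I$ vanishes on each of them, so $I^k$ vanishes in $K_\Gamma(E^k)$.
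The projections therefore give a natural map of towers of $R$-modules
\[
\alpha_Y\colon\ A(Y)=\{h(Y)/I^kh(Y)\}_k\longrightarrow B(Y)=\{h(Y\times E^k)\}_k .
\]

A tower $T$ is pro-zero if for every $k$ some map $T_l\to T_k$ is zero. Such towers form
a Serre subcategory, and we work in the quotient. This is an abelian category, so we may
chase diagrams in it. A map of towers that becomes invertible there is a
pro-isomorphism, and it induces isomorphisms on $\varprojlim$ and $\varprojlim^1$.

Segal proved that the representation ring of a compact Lie group is Noetherian, and that
$R(H)$ is a finitely generated $R$-module for closed $H\subset\Gamma$
\cite[Proposition 3.2 and Corollary 3.3]{S1}. By the Artin--Rees lemma, the functor
$D\mapsto\{D/I^kD\}_k$ from finitely generated $R$-modules to the quotient category is
exact.

\begin{lemma}\label{fg}
The $R$-module $h(Z)$ is finitely generated.
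\end{lemma}

\begin{proof}
The exact sequences for attaching cells reduce this to $Z=\Gamma/H$. In the notation of
(K2), the Noetherian ring $R(\widehat H)$ is graded by weight, with $R(H)$ in weight zero
and $h(Z)$ in weight one. An $R(H)$-submodule of $h(Z)$ is the weight one part of the
ideal it generates. So $h(Z)$ is Noetherian over $R(H)$, which is finite over $R$.
\end{proof}

\begin{lemma}\label{free}
For $Y=Z\times\Gamma$, the map $\alpha_Y$ is a pro-isomorphism.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y\to\Gamma=E^1$ be the projection. It shows that $Ih(Y)=0$, and it gives
a section of each projection $Y\times E^k\to Y$. So $\alpha_Y$ is injective at every
level. The inclusion
\[ Y\times E^k\longrightarrow Y\times E^{k+1}=Y\times(E^k*\Gamma) \]
is linearly homotopic over $Y$ to $(y,x)\mapsto(y,\sigma(y))$, with $\sigma(y)$ in the
last factor of the join. This map factors through $Y$. So the structure maps of
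$\coker\alpha_Y$ are zero.
\end{proof}

\begin{lemma}\label{descent}
Let $Y$ be a compact, locally contractible $\Gamma$-space over $Z$ with $h(Y)$ finitely
generated. Let $V$ be a complex $\Gamma$-vector bundle on $Y$ whose Euler class is the
image of an element $e\in I$. Then $h(S(V))$ is finitely generated, and if
$\alpha_{S(V)}$ is a pro-isomorphism, so is $\alpha_Y$.
\end{lemma}

\begin{proof}
By (K3), the exact sequence of the pair $(D(V),S(V))$ is the Gysin sequence
\[
h(Y)\xrightarrow{\ e\ }h(Y)\longrightarrow h(S(V))\longrightarrow
h(Y)\xrightarrow{\ e\ }h(Y).
\]
So $h(S(V))$ is finitely generated. The sequence maps to the Gysin sequence of the
pullback of $V$ to $Y\times E^k$. Write $\alpha=\alpha_Y$, and use $\alpha_{S(V)}$ to
identify $A(S(V))$ and $B(S(V))$ with one object $C$. We obtain a commutative diagram
\[
\begin{CD}
A(Y) @>e>> A(Y) @>p>> C @>\delta>> A(Y) @>e>> A(Y)\\
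@V\alpha VV @V\alpha VV @| @V\alpha VV @V\alpha VV\\
B(Y) @>e>> B(Y) @>p'>> C @>\delta'>> B(Y) @>e>> B(Y)
\end{CD}
\]
with exact rows, the upper one by the Artin--Rees lemma.

Let $T$ be $\ker\alpha$ or $\coker\alpha$, so that $e^kT_k=0$ for all $k$. It is enough to
show that $e\colon T\to T$ is an epimorphism in the quotient category. For then each
power $e^k$ is an epimorphism, so some map $T_l\to T_k$ has image in $e^kT_k=0$, and $T$
is pro-zero.

Let $a\in\ker\alpha$. Then $pa=p'\alpha a=0$, so $a=ea'$ for some $a'$. Since
$e\alpha a'=0$, we have $\alpha a'=\delta'c=\alpha\delta c$ for some $c$. Thus
$a'-\delta c$ lies in $\ker\alpha$, and $e(a'-\delta c)=a$. Hence $\ker\alpha=0$.

Let $b\in B(Y)$. Then $\alpha\delta p'b=\delta'p'b=0$, and so $\delta p'b=0$ by what we
have just shown. Therefore $p'b=pa=p'\alpha a$ for some $a$, and $b-\alpha a\in eB(Y)$.
Hence $\coker\alpha=0$.
\end{proof}

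\begin{prop}\label{unitary}
The map $\alpha_Z$ is a pro-isomorphism, and
\[ h(Z)^\wedge_I\;\cong\;\varprojlim_k h(Z\times E^k)\;\cong\;h(Z\times E\Gamma). \]
\end{prop}

\begin{proof}
Let $W=\C^N$ be the standard representation, and let $Y_j$ be the product of $Z$ with the
space of orthonormal $j$-frames in $W$. Then $Y_0=Z$ and $Y_N=Z\times\Gamma$. For $j<N$
we have $Y_{j+1}=S(V_j)$, where $V_j\to Y_j$ is the orthogonal complement of the frame.
Since $V_j\oplus\C^j\cong Y_j\times W$, the Euler class of $V_j$ is the image of
\[ e_j=\sum_{i=0}^{N-j}(-1)^i\lambda^i([W]-j)\in R . \]
The augmentation of $e_j$ is $\sum_i(-1)^i\binom{N-j}{i}=0$, so $e_j\in I$.

By Lemmas \ref{fg} and \ref{descent}, every $h(Y_j)$ is finitely generated. By Lemma
\ref{free}, $\alpha_{Y_N}$ is a pro-isomorphism. Applying Lemma \ref{descent} $N$ times
shows that $\alpha_Z$ is one too, which gives the first isomorphism. The tower $A(Z)$ has
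surjective structure maps, so $\varprojlim^1B(Z)=\varprojlim^1A(Z)=0$. Milnor's exact
sequence gives the second isomorphism.
\end{proof}

It remains to express this in terms of $\G$. Let $J\supset I_\G$ be the ideal of classes
in $K_\G^*(G_0)=K_\Gamma^*(M)$ whose nonequivariant restriction to every point is zero.

\begin{lemma}\label{compare}
\leavevmode
\begin{enumerate}
\item There is a $\Gamma$-homotopy equivalence $\widetilde{E\G}\simeq M\times E\Gamma$
over $M$ whose maps and homotopies carry each finite join into a finite join.
\item The ideals $IK_\Gamma^*(M)$, $I_\G$ and $J$ define the same adic topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\widetilde{E^k\G}$ is the fibrewise join $F^{*k}$ over $M$, and
$M\times E^k$ is the fibrewise join of $k$ copies of $M\times\Gamma$. For large $m$ there
are $\Gamma$-maps over $M$
\[ F\longrightarrow M\times E^m,\qquad M\times\Gamma\longrightarrow F^{*m}. \]
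The first exists because $G_0$ is paracompact and finite-dimensional, so that the
principal $\Gamma$-bundle $F\to G_0$ has a finite trivializing cover. For the second, local
sections of $F$ and a partition of unity on the compact space $M$ give a section $\sigma$
of $F^{*m}\to M$, and we send $(x,\gamma)$ to $\gamma\sigma(\gamma^{-1}x)$.

Taking joins gives maps $F^{*k}\to M\times E^{km}$ and $M\times E^k\to F^{*km}$,
compatible as $k$ grows. Both composites are homotopic to the inclusions by the usual
homotopy, which moves one map to the odd coordinates and the other to the even coordinates
and then joins them linearly \cite[\S14.4]{D}. This homotopy is equivariant and fibrewise,
and it at most doubles the number of coordinates in use.

(2) The forgetful map is $K_\Gamma^*(M)\to K_\Gamma^*(F)=K^*(G_0)$. Since $F$ maps to $E^m$,
we have $I^mK_\Gamma^*(M)\subset I_\G\subset J$. Conversely, apply Proposition
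\ref{unitary} to $M$ with the trivial twisting. It gives a $k$ such that the kernel of
\[ K_\Gamma^*(M)\longrightarrow K^*(M\times_\Gamma E^k) \]
lies in $IK_\Gamma^*(M)$. The image of an element of $J$ vanishes at every point of the
compact space $M\times_\Gamma E^k$. So it vanishes on each member of a finite cover by
neighbourhoods, and is nilpotent. By Lemma \ref{fg}, $J$ has finitely many homogeneous
generators. Hence a power of $J$ lies in $IK_\Gamma^*(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{unitary} to $Z=\widetilde X$ and $Q=\widetilde P$, as Lemma
\ref{finite} allows. By \eqref{ident} and Lemma \ref{compare}(2), $h(Z)^\wedge_I$ is the
first group in the theorem. By \eqref{ident} and Lemma \ref{compare}(1), pulled back along
$Z\to M$, the groups $h(Z\times E\Gamma)$ and $\varprojlim h(Z\times E^k)$ are the second
and the third. All these identifications are induced by maps over $Z$. So they are
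$K_\G^*(G_0)$-linear and commute with pullback from $X$.
\end{proof}

\section{Proper actions}

Let $S$ be a Lie group, $\underline ES$ its universal space for proper actions, and
$\G=S\rtimes\underline ES$. The anchor of a cell $S/H\times D^n$ usually varies along the
disc, which Definition \ref{cells} does not allow. To include this case, call a pair of
$\G$-spaces $(C,\partial C)$ a generalized cell if $\G\rtimes C$ is weakly equivalent to
$H\rtimes(L\times D^n)$, with $H$ and $L$ as before, in such a way that $\partial C$
corresponds to $L\times S^{n-1}$.

Only Proposition \ref{quotient} needs a new proof, and this is where Bredon-compatibility
is used. The argument is the standard frame bundle construction; compare \cite{EHKV} and
\cite[\S5]{AK}. A topological groupoid is a local quotient if its objects are covered by
invariant open sets over which it is weakly equivalent to the action of a compact Lie group
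on a completely regular space.

\begin{prop}
Let $\G$ be a Bredon-compatible local quotient groupoid. Suppose that $G_0$ is paracompact,
finite-dimensional and built from finitely many generalized cells. Then $\G$ is weakly
equivalent to $U(N)\rtimes M$ for a finite $U(N)$-complex $M$. Theorems \ref{A} and \ref{B}
hold for all $\G$-spaces built from finitely many generalized cells.
\end{prop}

\begin{proof}
Each generalized cell $C$ of $G_0$ is itself a $0$-dimensional $\G$-cell. A faithful
representation of $H$ gives a vector bundle on $C$ on whose fibres the stabilizers act
faithfully. This bundle is a summand of the pullback of a bundle $W_C$ on $G_0$. Every
object of $\G$ is an interior point of some $C$, so all isotropy groups of $\G$ act
faithfully on $\bigoplus_CW_C$. After adding trivial bundles we may assume that this sum
has constant rank $N$. Give it an invariant metric, extending over one cell at a time; on
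each cell this is an extension problem for a compact group.

The groupoid $\G$ acts freely on the unitary frame bundle $F$. We claim that $F\to M=F/\G$
is a principal $\G$-bundle. The claim is local over $G_0/\G$ and invariant under weak
equivalence. It therefore follows from Gleason's theorem that a free action of a compact Lie
group on a completely regular space is principal \cite{G}. So $F$ is a bibundle between $\G$
and $U(N)\rtimes M$.

The proof of Lemma \ref{finite} applies unchanged to generalized cells, and in particular
shows that $M=\widetilde{G_0}$ is a finite complex. Sections 3 and 4 now apply as written.
\end{proof}

\begin{example}
Suppose that $\underline ES$ is a finite proper $S$-CW-complex. Then
$\G=S\rtimes\underline ES$ is a local quotient by the slice theorem for proper actions
\cite{P}. Every finite proper $S$-CW-complex maps to $\underline ES$, and is then built from
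generalized cells. So both theorems hold for these complexes whenever $\G$ is
Bredon-compatible. By \cite{LO}, this is the case when $S$ is discrete.
\end{example}

\end{document}
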